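\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.15em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\Nbar}{\overline N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle_r}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Inverse Problem in the Unit Disc]
{The Inverse Problem of Nevanlinna Theory in the Unit Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

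\begin{document}

\begin{abstract}
In 1977, Drasin showed that the defect relation is the only restriction on
the deficiencies and ramification indices of a meromorphic function in the
plane. In the unit disc this relation reads
\[
 \delta(a,f)+\theta(a,f)\leq1,\qquad
 \sum_a\bigl(\delta(a,f)+\theta(a,f)\bigr)\leq2+\frac1\alpha,\qquad
 \alpha=\limsup_{r\to1^-}\frac{T(r,f)}{\log(1/(1-r))}.
\]
Sons asked whether deficiencies can be assigned freely when $\alpha=+\infty$.
We prove that, for every $0<\alpha\leq+\infty$, all deficiencies and
ramification indices allowed by the relation occur. When $\alpha=+\infty$,
the order of $f$ can be prescribed as well, and $T(r,f)$ can be given any
regularly varying asymptotics. We also solve the inverse problem in the class
of all functions of unbounded characteristic. There $\delta$ is a deficiency
function if and only if $0\leq\delta\leq1$ and every set $\{\delta>t\}$,
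$t\geq0$, is an $F_\sigma$ set of capacity zero.
\end{abstract}

\maketitle

\section{Introduction}

The inverse problem of value distribution theory asks for a meromorphic
function with given deficiencies and given ramification indices at given
points. Its solution decides whether the two main theorems contain everything
that can be said about these numbers. This paper treats the problem for
functions in the disc.

Write $\D=\{|z|<1\}$ and $\Pone=\C\cup\{\infty\}$. The symbols $T$, $m$, $N$,
and $\Nbar$ have their usual meaning \cite{Hayman}, and $N_1=N-\Nbar$. For a
meromorphic function $f$ in $\D$ of unbounded characteristic, the deficiency
and the ramification index of $a\in\Pone$ are
\[
 \delta(a,f)=\liminf_{r\to1^-}\frac{m(r,a,f)}{T(r,f)},\qquad
 \theta(a,f)=\liminf_{r\to1^-}\frac{N_1(r,a,f)}{T(r,f)}.
\]
Put
\[
 L(r)=\log\frac1{1-r},\qquad
 \rho(f)=\limsup_{r\to1^-}\frac{\log T(r,f)}{L(r)},\qquad
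 \alpha(f)=\limsup_{r\to1^-}\frac{T(r,f)}{L(r)}.
\]
The number $\rho(f)$ is the order of $f$. We call a pair of functions
$\delta,\theta\colon\Pone\to[0,1]$ an \emph{assignment} if
$\delta+\theta\leq1$. We say that $f$ \emph{realizes} the assignment if
$\delta(a,f)=\delta(a)$ and $\theta(a,f)=\theta(a)$ for every $a\in\Pone$. It
does so \emph{regularly} if, in addition, all these lower limits are limits.
Capacity always means logarithmic capacity.

In the plane, an assignment is realized if and only if
$\sum(\delta+\theta)\leq2$. This is Drasin's theorem \cite{Drasin77}; the
earlier work of Nevanlinna, Gol'dberg, and Fuchs and Hayman is described in
\cite{GO,Hayman}. Finite order imposes further conditions. Weitsman
\cite{Weitsman} proved that it forces $\sum\delta(a,f)^{1/3}<\infty$. Drasin
\cite{Drasin87} proved that a function of finite order with deficiency sum $2$
has finitely many deficient values, all with rational deficiencies.

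In the disc, Nevanlinna's defect relation depends on the growth of $f$:
\begin{equation}\label{eq:defect}
 \sum_{a\in\Pone}\bigl(\delta(a,f)+\theta(a,f)\bigr)\leq2+\frac1{\alpha(f)}.
\end{equation}
Equality holds for certain automorphic functions, for instance the modular
function; see \cite{Nevanlinna,Tsuji}. Shea and Sons \cite{SheaSons} obtained
refinements involving derivatives. In 2026, Nadi \cite[Theorem~1.1]{Nadi}
found their sharp form
\begin{equation}\label{eq:Nadi}
 \sum_{a\ne\infty}\delta(a,f)\leq\delta(0,f')\bigl(1+k(f)\bigr)
 +\frac{\rho(f)+1}{\lambda(f)},
\end{equation}
where $\rho(f)<\infty$, $\lambda(f)=\liminf T(r,f)/L(r)>0$, and
$k(f)=\limsup\Nbar(r,\infty,f)/T(r,f)$. This settled Problem~1.40 in
\cite{HL}. The next problem in that collection, Problem~1.41, is also due to
Sons and may be put as follows.

\medskip
\noindent\textbf{Sons' inverse problem.}
Can the deficiencies of a meromorphic function in $\D$ with
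$\alpha(f)=+\infty$ be assigned arbitrarily, subject only to
$0\leq\delta\leq1$ and $\sum\delta\leq2$?

\medskip
The problem refers to partial results of Girnyk \cite{Girnyk}, for analytic
functions, and of Krutin' \cite{Krutin}. We know these two papers only through
that reference. Our first theorem gives an affirmative answer in which the
ramification and the growth are prescribed too. Recall that a positive
function $\varphi$ is regularly varying of index $\rho$ if
$\varphi(ux)/\varphi(x)\to u^\rho$ as $x\to\infty$ for each $u>0$.

\begin{theorem}\label{thm:fast}
Let $(\delta,\theta)$ be an assignment with $\sum(\delta+\theta)\leq2$.
\begin{enumerate}
\item Let $\varphi$ be nondecreasing on $[1,\infty)$ and regularly varying of
index $\rho\in[0,\infty)$, with $\varphi(x)/\log x\to\infty$. Then
$(\delta,\theta)$ is realized regularly by a meromorphic function $f$ in $\D$
such that
\[
 T(r,f)\sim\varphi\Bigl(\frac1{1-r}\Bigr).
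\]
\item The assignment is also realized by a function of infinite order.
\end{enumerate}
In both parts $f$ can be chosen to omit every value $a$ with $\delta(a)=1$.
\end{theorem}

Thus every order $0\leq\rho\leq+\infty$ occurs, and none of the restrictions
which finite order imposes in the plane has a counterpart in the disc. If
$\delta(\infty)=1$, the solution is analytic.

Our second theorem concerns the functions of slow growth studied by Shea and
Sons. It shows that the extra term in \eqref{eq:defect} can be used in full
and distributed at will.

\begin{theorem}\label{thm:slow}
Let $0<\alpha<+\infty$, and let $(\delta,\theta)$ be an assignment with
\[
 \sum_{a\in\Pone}\bigl(\delta(a)+\theta(a)\bigr)\leq2+\frac1\alpha.
\]
Then $(\delta,\theta)$ is realized regularly by a meromorphic function $f$ in
$\D$ which satisfies $T(r,f)\sim\alpha L(r)$ and omits every value $a$ with
$\delta(a)=1$.
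\end{theorem}

If $\alpha(f)=0$, then \eqref{eq:defect} is void and there may be uncountably
many deficient values. They form a set of capacity zero, by a theorem of
Frostman and Nevanlinna. In the other direction, the universal covering of the
complement of a compact set of capacity zero, with at least three points, has
unbounded characteristic and omits that set. See \cite{Nevanlinna} for both
facts. Our third theorem determines exactly which assignments occur when the
growth is left free.

\begin{theorem}\label{thm:all}
An assignment $(\delta,\theta)$ is realized by some meromorphic function of
unbounded characteristic in $\D$ if and only if $\{\theta>0\}$ is at most
countable and, for every $t\geq0$, the set $\{\delta>t\}$ is an $F_\sigma$ set
of capacity zero.
\end{theorem}

\begin{corollary}
The sets of deficient values of meromorphic functions of unbounded
characteristic in $\D$ are precisely the $F_\sigma$ sets of capacity zero.
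\end{corollary}

\begin{proof}
For necessity take $t=0$ in Theorem~\ref{thm:all}. For sufficiency let
$\delta$ be the indicator function of the set and let $\theta=0$.
\end{proof}

\begin{corollary}
Let $0<\alpha<+\infty$ and $0\leq k\leq1$, and let $\delta\colon\C\to[0,1]$
have sum $1+k+1/\alpha$. Then equality holds in \eqref{eq:Nadi} for a function
$f$ with $\lambda(f)=\alpha$, $k(f)=k$, and $\delta(a,f)=\delta(a)$ for all
$a\in\C$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:slow} with $\delta(\infty)=1-k$ and $\theta=0$. Then
$\rho(f)=0$, and \eqref{eq:Nadi} gives $\delta(0,f')\geq1$. For finite
$A\subset\C$ one has
$m(r,0,f')\geq\sum_{a\in A}m(r,a,f)-(1+o(1))L(r)$ by \cite[Section~2]{Nadi}.
Hence $T(r,f')$ is unbounded, and so $\delta(0,f')=1$.
\end{proof}

The proofs do not use Drasin's theorem or quasiconformal mappings. We write an
assignment as an average of assignments which take only the values $0$ and
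$1$, and attach a local model to each of these. The models are joined by
solving a nonlinear Cousin problem, which preserves multiplicities exactly.
This proves Theorem~\ref{thm:fast} in Section~\ref{sec:fast}. In
Section~\ref{sec:slow} we join the models in the plane and compose the result
with a branched universal covering, which gives Theorem~\ref{thm:slow}. The
use of coverings goes back to Nevanlinna's examples mentioned above.
Theorem~\ref{thm:all} is proved by a similar composition in
Section~\ref{sec:all}.

\section{Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

Throughout, $1/2\leq r<1$, the mean of $u$ over $|z|=r$ is denoted by
$\av u$, and $B(v,d)$ is the open disc with centre $v$ and radius $d$.
Constants $C$, and those implied by $O$, do not depend on $r$ or on the
running indices.

The first four lemmas also serve for Theorem~\ref{thm:slow}. We therefore fix
a number $S\in[2,\infty)$ and an assignment with $\sum(\delta+\theta)\leq S$.
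Composing $f$ with a M\"obius transformation changes the Nevanlinna functions
of corresponding values by $O(1)$. So we may assume that
\begin{equation}\label{eq:normal}
 \delta(\infty)=\theta(\infty)=0,\qquad
 \im a<-2\quad\text{whenever }\delta(a)=1.
\end{equation}

We need the Second Main Theorem in the following form.

\begin{theorem}[{\cite[Theorem~4.2.1]{CherryYe}}]\label{thm:SMT}
Let $f$ be nonconstant and meromorphic in $\D$, and let $A\subset\Pone$ be
finite. For $r$ close to $1$ and $r<p<1$,
\[
 \sum_{a\in A}m(r,a,f)+\sum_{a\in\Pone}N_1(r,a,f)
 \leq2T(r,f)+\log^+T(p,f)+\log\frac1{p-r}+O(1),
\]
where the bounded term is independent of $r$ and $p$.
\end{theorem}

It reduces our task to one-sided estimates.

\begin{lemma}\label{lem:closing}
Let $f$ be nonconstant and meromorphic in $\D$, and let $I(r)\to\infty$.
Suppose that, for every $a\in\Pone$ and every finite $A\subset\Pone$,
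\begin{gather}
 T(r,f)\leq(1+o(1))I(r),\qquad L(r)\leq(S-2+o(1))I(r),\label{eq:H1}\\
 m(r,a,f)\geq(\delta(a)-o(1))I(r),\qquad
 N_1(r,a,f)\geq(\theta(a)-o(1))I(r),\label{eq:H2}\\
 \sum_{b\notin A}N_1(r,b,f)\geq
 \Bigl(S-\sum_{b\in\Pone}\delta(b)-\sum_{b\in A}\theta(b)-o(1)\Bigr)I(r).
 \label{eq:H3}
\end{gather}
Then $f$ realizes $(\delta,\theta)$, and $T(r,f)\sim I(r)$ along a sequence
$r\to1^-$. If $f$ has finite order, then the realization is regular, and
$T(r,f)\sim I(r)$ and $L(r)/I(r)\to S-2$ as $r\to1^-$.
\end{lemma}

\begin{proof}
Let $r\to1^-$ through a set on which $p=p(r)$ can be chosen so that
\begin{equation}\label{eq:good}
 \log^+T(p,f)+\log\frac1{p-r}\leq L(r)+o(I(r)).
\end{equation}
Put $\eps_A=\sum_{a\notin A}\delta(a)$. The hypotheses and
Theorem~\ref{thm:SMT} give
\[
 (S-\eps_A-o(1))I\leq\sum_{a\in A}m(r,a,f)+\sum_{a\in\Pone}N_1(r,a,f)
 \leq2T(r,f)+L+o(I)\leq(S+o(1))I.
\]
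Hence \eqref{eq:H1}, and \eqref{eq:H2} for $a\in A$, are equalities up to
$(\eps_A+o(1))I$. The set $A$ may contain any given point, and $\eps_A$ may be
arbitrarily small. So \eqref{eq:H1} and \eqref{eq:H2} are asymptotic
equalities on our set of radii.

By Borel's lemma \cite[Lemma~2.4]{Hayman}, \eqref{eq:good} holds along a
sequence, with $p-r$ comparable to $(1-r)/(1+T(r,f))$. Since \eqref{eq:H1} and
\eqref{eq:H2} hold for all $r$, the first assertion follows.

If $f$ has finite order, take $p=(1+r)/2$, so that $\log^+T(p,f)=O(L(r))$. For
$S=2$ this is $o(I)$. For $S>2$, Theorem~\ref{thm:SMT} with $\eps_A<S-2$ first
gives $I=O(L)$, and then $\log^+T(p,f)=O(\log L(r))=o(I)$. In both cases
\eqref{eq:good} holds without restriction on $r$.
\end{proof}

Say that a bounded sequence $(c_j)$ has \emph{mean} $c$ if
$N^{-1}\sum_{j=M+1}^{M+N}c_j\to c$ as $N\to\infty$, uniformly in $M$.

\begin{lemma}\label{lem:patterns}
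For all large $j$ there are disjoint finite sets $D_j,R_j\subset\C$, with
union $J_j$, which have the following properties.
\begin{enumerate}
\item One has $2\leq|J_j|\leq\lceil S\rceil$ and $\{\delta=1\}\subset D_j$.
The points of $J_j$ have modulus at most $2j$ and mutual distances at least
$1/j$.
\item For each $a$, the sequences $\mathbf1_{D_j}(a)$ and $\mathbf1_{R_j}(a)$
have means $\delta(a)$ and $\theta(a)$. The sequence $|J_j|$ has mean $S$. For
finite $A$, the sequence $|R_j\setminus A|$ has mean
$S-\sum_{\Pone}\delta-\sum_A\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the points of $\{\delta+\theta>0\}$ as $c_1,c_2,\ldots$. Let $A_j$ be the
longest initial segment which has at most $j$ terms, moduli at most $j$, and
mutual distances at least $1/j$. Every $c_i$ lies in $A_j$ for large $j$.
Starting at $0$, place consecutive half-open intervals of lengths
$\delta(c_1),\theta(c_1),\delta(c_2),\theta(c_2),\ldots$ in $[0,S)$.

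Let $x_j$ be the fractional part of $j\sqrt2$, and consider the points
$x_j+l<S$, where $l=0,1,\ldots$. If $x_j+l$ lies in the $\delta$-interval of
some $a\in A_j$, put $a$ in $D_j$. If it lies in the $\theta$-interval of some
$a\in A_j$, put $a$ in $R_j$. Otherwise put the auxiliary value $j+1+l$ in
$R_j$. Since $\delta+\theta\leq1$, different $l$ give different values. This
proves (a).

By Weyl's theorem, the number of points $x_j+l$ in a Jordan measurable set
$X\subset[0,S)$ has mean equal to the measure of $X$. A fixed value is
auxiliary for only finitely many $j$, so the first three means are as stated.
The union of all $\delta$-intervals is Jordan measurable, because the
intervals accumulate at one point at most. Comparing with this union and with
its finite subunions, we see that $|D_j|$ has mean $\sum\delta$. The last
assertion follows by subtraction.
\end{proof}

From now on $a_j$ and $b_j$ are two distinct points of $J_j$, and
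\[
 M_j(w)=\frac{w-a_j}{w-b_j}.
\]
The next lemma joins the local models. Its method, Laurent splitting followed
by iteration, is the classical one for Cousin problems close to the identity.
We write $\|\cdot\|$ for the norm in the algebra of absolutely convergent
Laurent series on $|y|=1$.

\begin{lemma}\label{lem:glue}
Let $\zeta_j=j^2$ for all $j$, or $\zeta_j=e^j$ for all $j$. Put
$B_j=B(\zeta_j,1)$, and let $j_0$ be sufficiently large. For $j\geq j_0$, let
$\ell_j$ be holomorphic in $|w-\zeta_j|>1/2$, with
$|\ell_j|\leq\zeta_j^{-4}$. Then there are a function $F$ holomorphic outside
$\bigcup_{j\geq j_0}\overline B_j$ and functions $h_j$ holomorphic in $B_j$,
all continuous up to the boundary, such that
\[
 |F(w)-w|\leq1,\qquad\|F(\zeta_j+y)-\zeta_j\|\leq2,\qquad
 |h_j|\leq Cj/\zeta_j,
\]
and $M_j(F)=e^{\ell_j+h_j}$ on $\partial B_j$.
\end{lemma}

\begin{proof}
The function $\Lambda_j(w)=\int_{a_j}^{b_j}(w-t)^{-1}\dd t$ is a branch of
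$\log M_j$ in $|w|>\zeta_j/2$. Its derivative is
$(a_j-b_j)/((w-a_j)(w-b_j))$. Therefore
\[
 \Lambda_j(\zeta_j+y)=\Lambda_j(\zeta_j)+\lambda_j\bigl(y+Q_j(y)\bigr),
 \qquad|\lambda_j|\geq\zeta_j^{-3},
\]
where $Q_j(y)=\sum_{n\geq2}c_{j,n}y^n$ and $|c_{j,n}|\leq(2/\zeta_j)^{n-1}$.
On the ball of radius $2$ in our algebra, $Q_j$ has norm and Lipschitz
constant $O(1/\zeta_j)$. Cauchy's estimates give
$\|\ell_j(\zeta_j+y)/\lambda_j\|\leq2/\zeta_j$.

Let $\Pi$ be the projection onto the negative powers of $y$. Consider
sequences $q=(q_j)$ with $q_j=\Pi q_j$ and $\sum\|q_j\|\leq1$. Put
\[
 F_q(w)=w+\sum_{j\geq j_0}q_j(w-\zeta_j),\qquad
 y_j(q)=F_q(\zeta_j+y)-\zeta_j.
\]
For $|d|\geq2$, the series of $(y+d)^{-1}$ has no negative powers and has norm
at most $1$. Hence $\Pi y_j(q)=q_j$ and $\|y_j(q)\|\leq2$, and $y_j$ is
$1$-Lipschitz in $q$. If $\sum_{j\geq j_0}1/\zeta_j$ is small, then
\[
 q\longmapsto\Bigl(\Pi\bigl[\ell_j(\zeta_j+y)/\lambda_j-Q_j(y_j(q))\bigr]
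 \Bigr)_{j\geq j_0}
\]
is a contraction of this set of sequences into itself. Let $F=F_q$ for its
fixed point. Then $h_j=\Lambda_j(F)-\ell_j$ has no negative powers on
$\partial B_j$, so it extends holomorphically to $B_j$. It is $O(j/\zeta_j)$
on $\partial B_j$, and hence in $B_j$.
\end{proof}

Suppose that each $e^{\ell_j}$ is continued by a function $E_j$ meromorphic in
the plane, or in the upper half-plane. By Morera's theorem, the formula
\begin{equation}\label{eq:inside}
 M_j(F)=E_je^{h_j}\qquad\text{in }B_j
\end{equation}
then continues $F$ meromorphically to the same domain.

\begin{lemma}\label{lem:Koebe}
Let $\Omega\subset B(0,2)$ be a simply connected domain, and let
$g\colon\Omega\to B(v,d)$ be holomorphic and proper of degree $n$. Then, with
an absolute constant $C$,
\[
 \av{\mathbf1_\Omega\log\frac d{|g-v|}}\leq Cn\av{\mathbf1_\Omega}.
\]
\end{lemma}

\begin{proof}
The function $(g-v)/d$ is a product of $n$ conformal maps of $\Omega$ onto
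$\D$. It suffices to treat one such map $\psi$. Let $\psi(z_0)=0$ and
$s=1/|\psi'(z_0)|\leq2$. If $|\psi|\geq1/2$ on $\Omega\cap\{|z|=r\}$, there is
nothing to prove. Otherwise Koebe's theorems show that $\Omega$ contains a
disc of radius $s/36$ centred on this circle, so that
$s\leq C\av{\mathbf1_\Omega}$. The growth theorem gives
$|z-z_0|\leq4s|\psi(z)|$ wherever $|\psi|\leq1/2$. Thus
\[
 \log\frac1{|\psi(z)|}\leq\log2+\log^+\frac{2s}{|z-z_0|}\qquad(z\in\Omega).
\]
The last term has mean $O(s)$ over the whole circle.
\end{proof}

In the rest of this section $S=2$, so that $J_j=\{a_j,b_j\}$.

\begin{proposition}\label{prop:petals}
Let $n_0$ be sufficiently large. For $n\geq n_0$ let
$G_n(z)=\kappa_n(1+\tau_n-z)^{-K_n}$, where $\kappa_n,\tau_n\geq0$ and $K_n$
is a positive integer. Suppose that
\begin{equation}\label{eq:small}
 |G_n(z)|\leq n^{-18}\qquad(|z-1|\geq n^{-9}).
\end{equation}
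Put $\mu_n(r)=\av{(\re G_n)^+}$ and $I=\sum_{n\geq n_0}n(2n+1)\mu_n$. If
$L=o(I)$, and $\mu_n=o(I)$ for each $n$, then there is a meromorphic function
$f$ in $\D$ which satisfies \eqref{eq:H1}--\eqref{eq:H3} and omits every $a$
with $\delta(a)=1$.
\end{proposition}

\begin{proof}
By \eqref{eq:small}, $I(r)$ is finite. Identify $\D$ with the upper half-plane
by $w=i(1+z)/(1-z)$. Take $\zeta_j=j^2$ and $j_0=n_0^2$, and let
$\xi_j\in\partial\D$ correspond to $\zeta_j$. For $n^2\leq j<(n+1)^2$, put
$g_j(z)=G_n(\overline{\xi_j}z)$ and
\[
 X_j=\begin{cases}e^{ng_j},&a_j\in D_j,\\
 \bigl((e^{g_j}+1)/2\bigr)^n,&a_j\in R_j,\end{cases}
 \qquad
 Y_j=\begin{cases}1,&b_j\in D_j,\\
 \bigl((e^{g_j}+2)/3\bigr)^n,&b_j\in R_j.\end{cases}
\]
These functions are holomorphic in $\D$, have no common zero, and are bounded
in modulus by $\exp(n(\re g_j)^+)$. If $|w-\zeta_j|\geq1/2$, then
$|z-\xi_j|\geq\zeta_j^{-2}/C\geq n^{-9}$, so $X_j$ and $Y_j$ are
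$1+O(n^{-17})$. Lemma~\ref{lem:glue} therefore applies with $E_j=X_j/Y_j$ and
$\ell_j=\log E_j$. Continue $F$ by \eqref{eq:inside} and put $f(z)=F(w)$.

If $\delta(a)=1$, then $a\in D_j$ for all $j$, so $f$ omits $a$ in every
$B_j$. Elsewhere $\im f>-1$, and $f\ne a$ by \eqref{eq:normal}.

We next bound the characteristic. On $\partial B_j$ split
\[
 \log\frac{F-b_j}{\zeta_j-b_j}=u_j^++u_j^-
\]
into nonnegative and negative powers of $w-\zeta_j$. Both parts have norm
$O(1/\zeta_j)$. In the upper half-plane define
\[
 H_j=Y_je^{-u_j^-}\quad\text{outside }B_j,\qquad
 H_j=e^{u_j^+}\frac{\zeta_j-b_j}{a_j-b_j}\bigl(Y_j-X_je^{h_j}\bigr)
 \quad\text{in }B_j.
\]
Since $1-M_j(F)=(a_j-b_j)/(F-b_j)$, the two expressions agree on
$\partial B_j$. So $H_j$ is holomorphic. Outside $B_j$ it is $1+O(1/\zeta_j)$,
and in $B_j$ we have $H_jF=b_jH_j+e^{u_j^+}(\zeta_j-b_j)Y_j$. Hence
$H=\prod H_j$ converges, $H\not\equiv0$, and $HF$ is holomorphic. Moreover,
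\[
 \log\max\{|H|,|HF|\}\leq\sum_n\sum_{n^2\leq j<(n+1)^2}n(\re g_j)^+
 +C\log(2+|w|).
\]
The last term has bounded means. Jensen's formula for $H$ gives
$T(r,f)\leq I(r)+O(1)$, which proves \eqref{eq:H1}.

For the lower bounds, note that \eqref{eq:small} gives
$\av{\min\{1,|G_n|\}}=O(n^{-9})$ and $\av{\re G_n}=O(n^{-18})$. Consequently
\begin{equation}\label{eq:tracts}
 \av{(\pm\re G_n-2)^+}=\mu_n(r)+O(n^{-9}).
\end{equation}
Let $c\in\{1,2\}$, and let $\omega$ run through the roots of $e^\omega=-c$.
For $x\in\C$,
\[
 \log\left|\frac{e^x+c}{1+c}\right|
 =(\re x)^+-\sum_\omega\log^+\frac1{|x-\omega|}+O(\min\{1,|x|\}).
\]
The discs $B(\omega,1)$ are disjoint and lie in $|x|>1$. The components of
their preimages under $G_n$ lie in $B(1,n^{-9})$ and are mapped conformally.
Lemma~\ref{lem:Koebe} and Jensen's formula therefore give
\begin{equation}\label{eq:points}
 N(r,-c,e^{G_n})=\mu_n(r)+O(n^{-9}).
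\end{equation}

If $a_j\in D_j$, then $\log^+|1/E_j|\geq n(-\re g_j-2)^+$. If $b_j\in D_j$,
then $\log^+|E_j|\geq n(\re g_j-2)^+$. The right sides vanish outside $B_j$.
In $B_j$, \eqref{eq:inside} gives
\[
 \log^+\frac1{|F-a_j|}\geq\log^+\frac1{|E_j|}-C\log(2+|w|),\qquad
 \log^+\frac1{|F-b_j|}\geq\log^+|E_j|-C\log(2+|w|).
\]
If $a_j\in R_j$, each root of $e^{g_j}=-1$ in $\D$ lies in $B_j$ and is an
$a_j$-point of $f$ of multiplicity $n$. The same holds for $b_j\in R_j$ and
the roots of $e^{g_j}=-2$.

By \eqref{eq:tracts} and \eqref{eq:points}, the disc $B_j$ thus contributes at
least $(n-1)\mu_n(r)$ to $m(r,a,f)$ for $a\in D_j$, and to $N_1(r,a,f)$ for
$a\in R_j$, up to errors whose sum over all $j$ is $O(1)$. There are $2n+1$
consecutive indices $j$ for each $n$, and any finitely many $n$ contribute
$o(I)$. Lemma~\ref{lem:patterns}(b) now yields \eqref{eq:H2} and
\eqref{eq:H3}.
\end{proof}

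\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Fix an integer $K\geq2$. As $y=\tau+1-r\to0$ with $\tau\geq0$,
\begin{equation}\label{eq:kernel}
 \av{\bigl(\re(1+\tau-z)^{-K}\bigr)^+}\sim c_Ky^{1-K},\qquad
 c_K=\frac1{2\pi}\int_{-\infty}^\infty\bigl(\re(1-iv)^{-K}\bigr)^+\dd v>0.
\end{equation}
Indeed, for $z=re^{iyv}$ with $|yv|\leq\pi$, the quotient $(1+\tau-z)/y$ tends
to $1-iv$ and has modulus at least $(1+|v|)/C$. So dominated convergence
applies.

For (a), take $K_n=K>\rho+3$ and
\[
 x_n=e^{\sqrt n},\qquad\tau_n=\frac1{x_n},\qquad
 \kappa_n=\gamma\,\frac{\varphi(x_{n+1})-\varphi(x_n)}{n(2n+1)\,x_n^{K-1}},
\]
where $\gamma>0$ is a constant. Regular variation and monotonicity give
$\varphi(ux)\leq C(1+u)^{\rho+1}\varphi(x)$ for $x\geq1$ and $ux\geq1$. In
particular $\kappa_n=O(1/x_n)$, so \eqref{eq:small} holds for large $n$. Each
$\mu_n$ is bounded. With $x=1/(1-r)$, \eqref{eq:kernel} gives
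\[
 I(r)=(\gamma c_K+o(1))\sum_{n\geq n_0}
 \bigl(\varphi(x_{n+1})-\varphi(x_n)\bigr)\Bigl(1+\frac{x_n}x\Bigr)^{1-K}+O(1).
\]
Sum by parts, use $\varphi(x_{n+1})\sim\varphi(x_n)$, and apply dominated
convergence. We obtain
\[
 I(r)\sim\gamma c_K(K-1)\int_{1/x}^\infty\frac{\varphi(ux)}{(1+u)^K}\dd u
 \sim\varphi(x)\,\gamma c_K(K-1)\int_0^\infty\frac{u^\rho}{(1+u)^K}\dd u.
\]
The constant does not depend on $n_0$. Choose $\gamma$ so that
$I(r)\sim\varphi(x)$. Proposition~\ref{prop:petals} gives a function of finite
order, and Lemma~\ref{lem:closing} proves (a).

For (b), take $G_n(z)=(n^{10}(1-z))^{-n}$. Then \eqref{eq:small} holds for
$n\geq18$. By \eqref{eq:kernel}, each $\mu_n(r)$ is asymptotic to a positive
multiple of $(1-r)^{1-n}$. Hence $I(r)$ grows faster than every power of
$1/(1-r)$. Proposition~\ref{prop:petals} and the first part of
Lemma~\ref{lem:closing} complete the proof.
\end{proof}

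\section{Branched coverings and functions of logarithmic growth}
\label{sec:slow}

Let $Z_0\subset\C$ be a closed set of capacity zero which contains $2$ and
$-2$. Let $Z_1\subset\C\setminus Z_0$ have no finite limit point, and attach
an integer $\nu(v)\geq2$ to each $v\in Z_1$. Put $Z=Z_0\cup Z_1$ and assume
that $0\notin Z$. We use two classical results.

\begin{theorem}\label{thm:cover}
\leavevmode
\begin{enumerate}
\item \textup{\cite[IV.9]{FK}} There is a regular branched covering
$g\colon\D\to\C\setminus Z_0$ with $g(0)=0$ which has local degree $\nu(v)$ at
every point over $v\in Z_1$ and is unbranched elsewhere.
\item \textup{\cite{Nevanlinna}} The universal covering
$\widetilde g\colon\D\to\C\setminus Z$ has unbounded characteristic.
\end{enumerate}
\end{theorem}

We normalize $\widetilde g(0)=0$. Then $\widetilde g$ lifts through $g$, so
$T(r,g)\to\infty$ by Littlewood's subordination theorem. Schottky's theorem
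gives an absolute constant $C_0$ such that
\begin{equation}\label{eq:Schottky}
 \log^+|g(z)|\leq\frac{C_0}{1-|z|},\qquad
 \log^+|\widetilde g(z)|\leq\frac{C_0}{1-|z|}.
\end{equation}
For $\sigma\in\{0,1\}$ define
\[
 U(w)=\sum_{j\geq1}j^\sigma\log^+|e^{-j}w|,\qquad
 t_j(r)=\av{\log^+|e^{-j}g|},\qquad
 I(r)=\av{U(g)}=\sum_{j\geq1}j^\sigma t_j(r).
\]
As $w\to\infty$, $U(w)$ is asymptotic to a positive multiple of
$(\log|w|)^{\sigma+2}$. Thus $I(r)\to\infty$. If $V$ is locally bounded and
$V=o(U)$ at infinity, then $\av{V(g)}=o(I)$. In particular $T(r,g)=o(I)$.

\begin{lemma}\label{lem:cover}
There are functions $\eps_j(r)\geq0$ with $\sum j^\sigma\eps_j=o(I)$ such that
the following hold.
\begin{enumerate}
\item If $e^{j-1}\leq|v|\leq e^{j+1}$ and $e^{-7j}\leq d\leq1$, then
\[
 N(r,v,g)+\av{\log^+\frac d{|g-v|}}=t_j(r)+O(\eps_j(r)).
\]
\item Suppose also that $B(v,e^{-7j})$ does not meet $Z_0$ and contains at
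most one point of $Z_1$, at which $\nu\leq j$. Then
$N(r,v,g)=t_j(r)+O(\eps_j(r))$.
\item If $(c_j)$ is bounded and
$\sum_{j\leq N}c_jj^\sigma\geq(c-o(1))\sum_{j\leq N}j^\sigma$, then
$\sum c_jj^\sigma t_j\geq(c-o(1))I$. If $(c_j)$ is bounded with Ces\`aro
limit $c$, then $\sum c_jj^\sigma t_j=(c+o(1))I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_j(w)=j$ for $e^{j-2}\leq|w|\leq e^{j+2}$, and
$\chi_j(w)=\min\{1,|e^{-j}w|\}$ otherwise. Put $\eps_j(r)=\av{\chi_j(g)}$.
Since
\[
 \sum_jj^\sigma\chi_j(w)=O\bigl((\log(2+|w|))^{\sigma+1}\bigr),
\]
we have $\sum j^\sigma\eps_j=o(I)$. By Jensen's formula, the left side in (a)
is the mean of
\[
 \log\frac{\max\{|g-v|,d\}}{|v|}=\log^+|e^{-j}g|+O(\chi_j(g)).
\]
This proves (a). For (b), take $d=e^{-7j}$. Each component of
$g^{-1}(B(v,d))$ is simply connected and is mapped properly with degree at
most $j$. By Lemma~\ref{lem:Koebe}, the mean in (a) is at most
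$Cj\av{\mathbf1_{B(v,d)}(g)}\leq C\eps_j(r)$.

The first assertion of (c) follows from the identity
\[
 \sum_jc_jj^\sigma\log^+|e^{-j}w|
 =\int_0^{\log^+|w|}\sum_{j\leq y}c_jj^\sigma\dd y.
\]
For the second, sum by parts and apply the first to $\pm c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Take $S=2+1/\alpha$ and $\sigma=1$. Assume \eqref{eq:normal} and use the sets
of Lemma~\ref{lem:patterns}. Apply Lemma~\ref{lem:glue} with
\[
 \zeta_j=e^j,\qquad\eta_j=e^{-5j},\qquad
 E_j(w)=\Bigl(1-\frac{\eta_j}{w-\zeta_j}\Bigr)^j,\qquad\ell_j=\log E_j,
\]
and $j_0$ large. We obtain a meromorphic function $F$ in $\C$ such that, in
$B_j$,
\[
 M_j(F)=\psi_j^{\,j},\qquad
 \psi_j(w)=\Bigl(1-\frac{\eta_j}{w-\zeta_j}\Bigr)e^{h_j(w)/j},\qquad
 h_j/j=O(e^{-j}).
\]

We first describe the set $V_j=B_j\cap F^{-1}(J_j)$. In $B_j$ the values $a_j$
and $b_j$ are taken only at $\zeta_j+\eta_j$ and $\zeta_j$ respectively, each
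with multiplicity $j$. For the other $c\in J_j$, Lemma~\ref{lem:patterns}(a)
shows that the numbers $M_j(c)$ have moduli between $1/(4j^2)$ and $4j^2$.
They are at distance at least $1/(16j^4)$ from one another and from $1$. Their
$j$th roots $\omega$ therefore satisfy $1/2\leq|\omega|\leq2$ and are at
distance at least $j^{-C}$ from one another and from $1$.

The function $\psi_j$ has one pole in $B_j$ and is $1+O(e^{-j})$ on
$\partial B_j$. By the argument principle it takes each $\omega$ exactly once,
at a point $v$ with
\[
 \frac{v-\zeta_j}{\eta_j}=\frac1{1-\omega}+O(j^Ce^{-j}).
\]
Thus $F$ takes each value of $J_j$ exactly $j$ times in $B_j$, counting
multiplicity, and
\begin{equation}\label{eq:Vj}
 |V_j|=j(|J_j|-2)+2.
\end{equation}
The points of $V_j$ lie in $B(\zeta_j,1/2)$ and are at least $e^{-6j}$ apart.

Put $d_j=e^{-7j}$, and let $p(v)$ be the local degree of $F$ at $v\in V_j$. On
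$B(v,d_j)$ the chordal distance from $\psi_j(w)$ to $\psi_j(v)$ is
$O(e^{-j})$. The map $x\mapsto M_j^{-1}(x^j)$ has chordal Lipschitz constant
$O(j^4)$, and $|F(v)|\leq2j$. Hence $|F-F(v)|\leq1$ on this disc. Schwarz's
lemma gives
\begin{equation}\label{eq:Schwarz}
 |F(w)-F(v)|\leq\bigl(|w-v|/d_j\bigr)^{p(v)}\qquad(w\in B(v,d_j)).
\end{equation}

Now define the covering. A point $v\in V_j$ is put in $Z_0$ if $F(v)\in D_j$.
It is put in $Z_1$, with $\nu(v)=j$, if $F(v)\in R_j$. We add to $Z_0$ the
points $\pm2$ and the points $w\notin\bigcup B_j$ with $\delta(F(w))=1$. Since
$|F(w)-w|\leq1$ there, the added points are finite in number, and they are
nonzero by \eqref{eq:normal}. Let $g$ be given by
Theorem~\ref{thm:cover}(a), and put
\[
 f=F\circ g.
\]
Then $f$ omits every $a$ with $\delta(a)=1$. We verify the hypotheses of
Lemma~\ref{lem:closing}.

On $\partial B_j$ the function $F-a_j$ has winding number zero. So $F$ has $j$
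poles in $B_j$, and it has no others. Let $P$ be the canonical product of
genus zero formed with these poles. Then
\[
 \log^+\max\{|P|,|PF|\}\leq(1+o(1))U+O(1)\qquad(w\to\infty).
\]
For $PF$ this follows from $|F|\leq|w|+1$ outside the discs $B_j$ and from the
maximum principle inside them. Hence $T(r,f)\leq(1+o(1))I(r)$. By
\eqref{eq:Schottky}, $f$ has finite order.

Let $a\in D_j$. Then $g$ omits the $a$-points of $F$ in $B_j$. By
\eqref{eq:Schwarz} and Lemma~\ref{lem:cover}(a), the set $g^{-1}(B_j)$
contributes at least $jt_j-O(j\eps_j)$ to $m(r,a,f)$. Next let $a\in R_j$. At
each point over an $a$-point $v\in V_j$, the function $f$ has multiplicity
$jp(v)$. By Lemma~\ref{lem:cover}(b), the contribution to $N_1(r,a,f)$ is
\[
 \sum_{v\in V_j,\ F(v)=a}\Bigl(p(v)-\frac1j\Bigr)N(r,v,g)
 \geq(j-1)t_j-O(j\eps_j).
\]
Lemmas~\ref{lem:patterns}(b) and~\ref{lem:cover}(c) give \eqref{eq:H2} and
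\eqref{eq:H3}.

It remains to bound $L$. If $g(z)\notin Z$, the local inverse of $g$ extends
to the largest disc about $g(z)$ which avoids $Z$, and maps it into $\D$. The
Schwarz--Pick lemma gives $(1-|z|^2)|g'(z)|\geq\dist(g(z),Z)$. Hence
\[
 \log\frac1{1-|z|^2}\leq\log|g'(z)|+\sum_{v\in Z}\log^+\frac1{|g(z)-v|}.
\]
All zeros of $g'$ lie over $Z$, so Jensen's formula yields
\[
 L(r)\leq\sum_{v\in Z}\bigl(N(r,v,g)+m(r,v,g)\bigr)+O(1).
\]
The finitely many added points contribute $O(T(r,g))=o(I)$. For the others use
Lemma~\ref{lem:cover}(a) with $d=1$, then \eqref{eq:Vj} and
Lemma~\ref{lem:cover}(c). This gives
\[
 L(r)\leq\sum_j|V_j|\,t_j(r)+o(I(r))=(S-2+o(1))I(r).
\]
By Lemma~\ref{lem:closing}, $f$ realizes $(\delta,\theta)$ regularly, and
$T(r,f)\sim I(r)\sim L(r)/(S-2)=\alpha L(r)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We begin with a version of the classical description of lower limits of
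sequences of continuous functions.

\begin{lemma}\label{lem:Baire}
Let $\delta\colon\Pone\to[0,1]$, and suppose that every set $\{\delta>t\}$ is
$F_\sigma$. There are upper semicontinuous functions $\delta_k$ and continuous
functions $\gamma_k$ such that
\[
 0\leq\delta_k\leq\min\{\delta,\gamma_k\},\qquad
 \lim_{k\to\infty}\delta_k=\liminf_{k\to\infty}\gamma_k=\delta
 \quad\text{pointwise}.
\]
\end{lemma}

\begin{proof}
List the rationals in $(0,1)$ as $s_1,s_2,\ldots$. Write $\{\delta>s_i\}$ as
an increasing union of compact sets $K_{i,l}$. The functions
$u_l=\max_{i\leq l}s_i\mathbf1_{K_{i,l}}$ are upper semicontinuous and
increase to $\delta$.

For each $l$ and each $t\in\{1/l,2/l,\ldots,1\}$, the set $O=\{u_l<t\}$ is
open. Choose a sequence of continuous functions $b\colon\Pone\to[0,1]$ which
vanish off $O$, such that at each point of $O$ one of them equals $1$ and only
finitely many are nonzero. Arrange the functions $1-(1-t)b$, for all triples
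$(l,t,b)$, in one sequence $(\gamma_k)$.

If $\gamma_k(a)<\delta(a)-\eps$, then $b(a)>0$, and so
$u_l(a)<t<\delta(a)-\eps$. For fixed $a$ and $\eps>0$ this allows only
finitely many triples. On the other hand, if $\delta(a)<1$, then for each $l$
the least $t>u_l(a)$ gives a term with $\gamma_k(a)=t\leq\delta(a)+1/l$. Since
$\gamma_k\leq1$, it follows that $\liminf\gamma_k=\delta$ everywhere. Put
$\delta_k=\min\{u_k,\gamma_k\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose first that $f$ realizes $(\delta,\theta)$. A point with $\theta(a)>0$
is a critical value of $f$, and there are at most countably many of these. Let
$m^*(r,a,f)$ be the proximity function defined by the chordal distance. It is
continuous in $a$ and differs from $m(r,a,f)$ by $O_a(1)$. Therefore
\[
 \{\delta>t\}=\bigcup_{l\geq2}\ \bigcap_{1-1/l\leq r<1}
 \bigl\{a:m^*(r,a,f)\geq(t+1/l)T(r,f)\bigr\}
\]
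is an $F_\sigma$ set. It has capacity zero by the theorem of Frostman and
Nevanlinna quoted in the introduction.

For the converse we may assume that $\delta(\infty)=\theta(\infty)=0$. Put
\[
 P(w)=\prod_{j\geq1}(1-e^{-j}w),\qquad F=\frac P{P'},\qquad
 \text{so that}\quad\frac1{F(w)}=\sum_{j\geq1}\frac1{w-e^j}.
\]
If $e^j$ is a zero of $P$ nearest to $w$, then
$|w-e^l|\geq e^{\max\{j,l\}}/C$ for $l\ne j$. Hence $F(w)\to\infty$ as the
distance from $w$ to the zeros of $P$ tends to infinity, and
\begin{equation}\label{eq:Flocal}
 F(e^j+y)=y+O(j^3e^{-j})\qquad(|y|\leq3j,\ j\geq j_0).
\end{equation}
For $j_0$ large and $j\geq j_0$, there is thus a branch $v_j$ of $F^{-1}$ on
$|a|\leq j$ with
\[
 |v_j(a)-e^j|\leq2j,\qquad|v_j(a)-v_j(b)|\geq|a-b|/2.
\]
For each fixed $a\in\C$, all but finitely many $a$-points of $F$ are among the
simple points $v_j(a)$.

Take $\delta_k$ and $\gamma_k$ from Lemma~\ref{lem:Baire}, and finite sets
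$A_k$ increasing to $\{\theta>0\}$. For $1\leq l\leq k$ put
\[
 D_{k,l}=\{\delta_k\geq l/k\},\qquad
 R_{k,l}=\{a\in A_k:\theta(a)>1-l/k\}.
\]
The first set is a compact subset of $\C$ of capacity zero. The two sets are
disjoint because $\delta_k+\theta\leq1$. We shall choose integers
$j_0\leq n_1<n_2<\cdots$. Each $n_k$ is to be so large that $n_k\geq k^3$ and,
for all $l\leq k$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D_{k,l}\cup R_{k,l}\subset B(0,n_k)$;
\item the points of $R_{k,l}$ are at distance greater than $e^{-n_k}$ from one
another and from $D_{k,l}$;
\item $|\gamma_k(a)-\gamma_k(b)|<1/k$ whenever $a,b\in\C$ and
$|a-b|\leq e^{-n_k}$.
\end{enumerate}
For $n_k\leq j<n_{k+1}$ and $j\equiv l\pmod k$, put $D_j=D_{k,l}$ and
$R_j=R_{k,l}$. Let $g$ be the covering of Theorem~\ref{thm:cover}(a) for
\[
 Z_0=\{\pm2\}\cup\bigcup_{j\geq n_1}v_j(D_j),\qquad
 Z_1=\bigcup_{j\geq n_1}v_j(R_j),\qquad\nu=j\ \text{ on }v_j(R_j).
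\]
We use the notation of Section~\ref{sec:slow} with $\sigma=0$.

We claim that the $n_k$ can be chosen, together with radii $r_k\to1^-$, so
that
\begin{equation}\label{eq:radii}
 t_1(r_k)\geq k(n_k+k),\qquad t_j(r_k)=0\quad(j\geq n_{k+1}).
\end{equation}
Suppose that $n_1,\ldots,n_k$ are fixed. Let $Z^{(k)}$ be the set
$Z_0\cup Z_1$ which would result from $n_{k+1}=\infty$. Let $\widetilde g_k$
be the universal covering of $\C\setminus Z^{(k)}$ with $\widetilde g_k(0)=0$.
By Theorem~\ref{thm:cover}(b), there is $r_k>1-1/(2k)$ such that the mean of
$\log^+|\widetilde g_k/e|$ over $|z|=r_k^2$ is at least $k(n_k+k)$. Require
that
\[
 n_{k+1}>1+\frac{C_0}{1-r_k}.
\]
Then \eqref{eq:Schottky} gives the second part of \eqref{eq:radii}. It also
shows that $\widetilde g_k(r_kz)$ omits the final set $Z$ for $z\in\D$,
whatever the later choices are. So this function lifts through $g$, and
Littlewood's theorem on $|z|=r_k$ gives the first part.

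We show that $f=F\circ g$ realizes $(\delta,\theta)$. Since
$\log^+\max\{|P|,|P'|\}\leq(1+o(1))U+O(1)$, we have $T(r,f)\leq(1+o(1))I$. By
Rolle's theorem, $F$ has a pole in each interval $(e^j,e^{j+1})$. For large
$j$, \eqref{eq:Flocal} shows that this pole is at distance at least $1$ from
$Z$. Lemma~\ref{lem:cover}(b) gives $\Nbar(r,\infty,f)\geq(1-o(1))I$. Thus
\[
 T(r,f)\sim I(r),\qquad\delta(\infty,f)=\theta(\infty,f)=0.
\]

Fix $a\in\C$. Any finitely many $a$-points of $F$ contribute
$O(T(r,g))=o(I)$ to the counting functions of $f$. Hence, with sums over
$j\geq\max\{n_1,|a|\}$,
\begin{align}
 N(r,a,f)&=\sum_{j:\,a\notin D_j}N(r,v_j(a),g)+o(I),\label{eq:Na}\\
 N_1(r,a,f)&=\sum_{j:\,a\in R_j}\Bigl(1-\frac1j\Bigr)N(r,v_j(a),g)+o(I).
 \label{eq:N1a}
\end{align}
For large $k$, the point $a$ belongs to $\lfloor k\delta_k(a)\rfloor$ of the
sets $D_{k,l}$ and to $\lceil k\theta(a)\rceil$ of the sets $R_{k,l}$. Since
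$n_k\geq k^3$, the sequences $\mathbf1_{D_j}(a)$ and $\mathbf1_{R_j}(a)$ have
Ces\`aro limits $\delta(a)$ and $\theta(a)$. By (ii),
Lemma~\ref{lem:cover}(b) applies to every term of \eqref{eq:N1a}. Together
with part (c) of that lemma, this gives $\theta(a,f)=\theta(a)$. Parts (a) and
(c), applied to \eqref{eq:Na}, give $\delta(a,f)\geq\delta(a)$.

For the reverse inequality let $k$ be large and $r=r_k$. Call
$j\in[n_k,n_{k+1})$ \emph{good} if $\dist(a,D_j)>e^{-n_k}$. For good $j$,
Lemma~\ref{lem:cover}(b) applies to $v_j(a)$, by (ii). If $j\equiv l\pmod k$
is in this range and is not good, then (iii) and $\delta_k\leq\gamma_k$ give
$\gamma_k(a)>(l-1)/k$. This leaves at most $k\gamma_k(a)+1$ residue classes.
Since $t_j$ is nonincreasing in $j$, its sum over one class is at most
$t_1+I/k$. By the second part of \eqref{eq:radii}, the sum of $t_j(r_k)$ over
all $j\geq1$ other than the good ones is at most
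\[
 (n_k+k)\,t_1(r_k)+\bigl(\gamma_k(a)+1/k\bigr)I(r_k).
\]
Also $t_j\geq t_1-(j-1)$, so that $I\geq t_1^2/2$. The first part of
\eqref{eq:radii} then gives $(n_k+k)t_1(r_k)\leq2I(r_k)/k$. It follows from
\eqref{eq:Na} that
\[
 N(r_k,a,f)\geq\bigl(1-\gamma_k(a)-o(1)\bigr)I(r_k).
\]
Therefore $\delta(a,f)\leq\liminf_k\gamma_k(a)=\delta(a)$.
\end{proof}

\end{document}
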